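\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\tar}{\mathrm{tar}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathrm{top}}

\title{Polynomial-Factor Hardness of Approximating\\
Combinatorial Shortest Paths on Graph Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for some constant $\delta>0$, it is NP-hard to approximate distances on the associahedron of an $n$-vertex graph within a factor of $n^{\delta}$, even when the graph is chordal.
This strengthens the NP-hardness of the exact problem, due to Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto.
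The reduction starts from \textsc{3SAT} and uses no PCP theorem.
It passes through a polynomial-factor hardness result for the minimum satisfying assignment of a monotone formula of constant depth.
We also give a polynomial-time $O(n^{3/4}\log n)$-approximation algorithm for all graphs.
Thus, unless $\mathrm{P}=\mathrm{NP}$, the exponent of the best approximation ratio lies strictly between zero and one.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices.
To build an \emph{elimination tree} of $G$, we pick a root, delete it, and attach to it an elimination tree of each remaining component.
A \emph{swap} exchanges the order in which a vertex and one of its children are deleted.
Elimination trees and swaps are the vertices and edges of a polytope, the $G$-associahedron of Carr and Devadoss~\cite{CD}.
Paths give the classical associahedra, and complete graphs give the permutahedra.
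We study the following problem.

\begin{center}
\begin{tabular}{p{0.9\textwidth}}
\hline
\textsc{Combinatorial Shortest Path on Graph Associahedra}\\
\hline
Input: Elimination trees $T_\ini$ and $T_\tar$ of a connected $n$-vertex graph $G$\\
Output: The least number of swaps that turn $T_\ini$ into $T_\tar$\\
\hline
\end{tabular}
\end{center}

Ito et al.~\cite{Ito} proved that this problem is NP-hard.
The two cases of their reduction differ only in a lower-order term, so it leaves room for very good approximation algorithms.
Our main theorem excludes every subpolynomial ratio.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that \textsc{Combinatorial Shortest Path on Graph Associahedra} is $\mathrm{NP}$-hard to approximate within a factor of $n^{\delta}$.
This holds even for the chordal graphs that arise from trees by replacing each vertex with a clique.
\end{theorem}

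One may then ask whether the problem is hard within $n^{1-\varepsilon}$ for every $\varepsilon>0$.
Unless $\mathrm{P}=\mathrm{NP}$, the answer is no.

\begin{theorem}\label{thm:approx}
In polynomial time, one can find a sequence of swaps from $T_\ini$ to $T_\tar$ whose length is within a factor of $O(n^{3/4}\log n)$ of the optimum.
\end{theorem}

The source of the gap in Theorem~\ref{thm:main} is a statement about \emph{monotone formulas}, that is, formulas made of AND and OR gates of unbounded fan-in.
A set of variables \emph{satisfies} such a formula if setting exactly these variables to true makes it true.

\begin{theorem}\label{thm:formula}
There are a constant $H$ and a polynomial-time algorithm that maps a \textsc{3SAT} instance with $N$ variables, $N$ sufficiently large, to a monotone formula $\Phi$ of depth at most $H$ and a positive integer $\kappa$ such that
\begin{itemize}
\item if the instance is satisfiable, then some set of $\kappa$ variables satisfies $\Phi$, and
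\item otherwise, no set of at most $N\kappa$ variables satisfies $\Phi$.
\end{itemize}
Both $\kappa$ and the size of $\Phi$ are $N^{O(1)}$.
\end{theorem}

\subsection*{Related Work}

Dorfer~\cite{Dorfer} recently showed that the exact problem is NP-hard already when $G$ is a path.
That case has a $2$-approximation algorithm~\cite{CSJ}, and complete split graphs can be handled exactly~\cite{CPV}.
Cunha, Sau, Souza, and Valencia-Pabon~\cite{CSSV} proved that the general problem is fixed-parameter tractable in the distance.
For the larger class of hypergraphic polytopes, Cardinal and Steiner~\cite{CS} proved APX-hardness, and Cunha et al.~\cite{CSSV} raised the factor to a logarithmic one.

Minimum satisfying assignments of monotone formulas were studied by Alekhnovich, Buss, Moran, and Pitassi~\cite{ABMP}.
For formulas of size $M$ and bounded depth, the best published NP-hardness factor that we know is $2^{(\log M)^{1-o(1)}}$.
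It is due to Dinur and Safra~\cite{DS}, with a PCP supplied by Dinur, Harsha, and Kindler~\cite{DHK}.
The usual route to a polynomial factor assumes the sliding scale conjecture~\cite{BGLR}.
We neither assume nor prove that conjecture.

\subsection*{Technique Overview}

For Theorem~\ref{thm:formula}, we force a small set of variables to commit, through a digest of $O(\log N)$ bits, to a single truth assignment.
An entry of the assignment is verified one coordinate at a time, as in the sum-check protocol~\cite{LFKN}.
We run many such verifications in parallel and draw all their challenges from one short random string.
A combinatorial design ensures that cheating in all of them requires guessing a constant fraction of that string.
One of our two designs uses the coordinate-exchange construction of induced matchings by Alon, Moitra, and Sudakov~\cite{AMS}.
The messages are shortened by composition, in the spirit of~\cite{AS,DHK}, and a constant number of compositions suffices.

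For Theorem~\ref{thm:main}, we use the weighted problem of Ito et al.~\cite{Ito} and their reduction from it to the unweighted problem.
We encode $\Phi$ in a weighted tree.
Each subformula has a set of heavy output vertices, which other vertices can bypass cheaply only when the subformula is true.
The lower bound uses random representatives, much like the averaging argument in~\cite{Ito}.

For Theorem~\ref{thm:approx}, we count the pairs of vertices that the two trees order oppositely.
If there are many, then either a small separator destroys many of them, or two multicommodity flows certify that the distance is large.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and logarithms are binary.
An \emph{elimination forest} consists of one elimination tree for each component of a graph.
Let $T(v)$ be the vertex set of the subtree of $T$ rooted at $v$.
A vertex is not its own ancestor, and two vertices are \emph{comparable} if one is an ancestor of the other.
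We list linear orders of $V$ from bottom to top.
Such an order defines an elimination forest, by always deleting the highest vertex of a component first.
We use the following standard facts.

\begin{description}
\item[(E1)] Adjacent vertices are comparable.
Every connected vertex set $C$ contains a unique vertex $\tp(C)$ with $C\subseteq T(\tp(C))$.
\item[(E2)] A swap of $u$ and $v$ changes $T(y)$ only for $y\in\{u,v\}$, and changes each depth by at most one.
In particular, it reverses the ancestor relation of no other pair.
\item[(E3)] Transposing two consecutive vertices $u,v$ of an order either swaps them or leaves the forest unchanged.
The forest is unchanged if some vertex above both separates $u$ from $v$ in $G$.
We then call the transposition \emph{free}.
\end{description}

In the weighted problem, every vertex has a positive integer weight $w(v)$, and a swap of $u$ and $v$ costs $w(u)w(v)$.
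We write $w(X)$ for the total weight of a set $X$.

\begin{lemma}[Ito et al.~{\cite[Section~4]{Ito}}]\label{lem:blowup}
Replace every vertex $v$ of $G$ with a clique of size $w(v)$, joining the cliques of adjacent vertices completely.
In $T_\ini$ and $T_\tar$, replace $v$ with a path through its clique, in the same order in both trees.
The distance between the resulting trees equals the minimum cost of a sequence of swaps from $T_\ini$ to $T_\tar$.
\end{lemma}

\section{Hardness for Formulas of Constant Depth (Proof of Theorem~\ref{thm:formula})}

Let $K\ge16$ be a constant, to be fixed at the end of the section, and let $N$ be sufficiently large in terms of $K$.
Let $\ell$ be the power of two with $K\log N\le\ell<2K\log N$.
Put $Q=2^\ell$ and $\Sigma=\{0,1\}^\ell$.

\subsection{Commitment Schemes}

A \emph{scheme of length $t$}, where $t\le N$, consists of the following.
\begin{itemize}
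\item A set of \emph{cells}, each with a positive integer weight and a finite set of possible values.
The Boolean variables of the scheme are the pairs (cell, value).
\item For each word $x\in\Sigma^t$, a set $\mathrm{Enc}(x)$ of variables with exactly one value for each cell.
\item A set of \emph{seeds}, a set of \emph{digests}, and a digest $h_\rho(x)$ for each seed $\rho$ and word $x$.
\item A monotone formula $\Open(\rho,v,j,a)$ for each seed $\rho$, digest $v$, index $j\in[t]$, and $a\in\Sigma$.
\end{itemize}
A set $S$ of variables gives each cell a list of values.
The \emph{density} of $S$ is the weighted average size of these lists.
The scheme has \emph{quality $C$} if the following conditions hold.
\begin{description}
\item[(S1)] The formulas have depth at most $C$.
The cells, their weights in unary, the variables, the seeds, the digests, and the formulas can all be written down in time $Q^C$.
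\item[(S2)] $\mathrm{Enc}(x)$ satisfies $\Open(\rho,h_\rho(x),j,x_j)$ for all $x$, $\rho$, and $j$.
\item[(S3)] If $N\le L\le Q^{1/C}$ and $S$ has density at most $L$, then there is a seed $\rho$ such that
\begin{itemize}
\item for each $v$ and $j$, the set $S$ satisfies $\Open(\rho,v,j,a)$ for at most one $a$, and
\item there are at most $L^C$ digests $v$ for which $S$ satisfies some formula $\Open(\rho,v,j,a)$.
\end{itemize}
\end{description}
We call a seed as in (S3) \emph{binding}.
Under a binding seed, each of these at most $L^C$ digests \emph{decodes} to a word.
Its $j$th entry is the unique $a$ above, or zero if there is no such $a$.

We start with very short words.
The construction uses the familiar fact that, in the bipartite double cover of a hypercube, the edges that change a fixed coordinate from $0$ to $1$ form an induced matching.

\begin{lemma}\label{lem:base}
There is a scheme of length $t=\lfloor(\log\ell)/2\rfloor$ whose quality is an absolute constant.
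\end{lemma}

\begin{proof}
Let $m=2^t\le\sqrt\ell$, and let $\F$ be the field of order $q=2^{\ell/m}$.
Identify $\Sigma$ with the polynomials over $\F$ of degree less than $m$.
Identify the $4m$ elements of $\Theta=\{0,1\}^{t+2}$ with distinct elements of $\F$.
Let $\theta^j$ be $\theta\in\Theta$ with its $j$th bit flipped, and let $\Theta_j=\{\theta\mid\theta_j=0\}$.
Seeds and digests are vectors in $\F^\Theta$, and
\[
h_z(x)_\theta=\sum_{i\in[t]}x_i(\theta)\,z_{\theta^i}.
\]

For each seed $z$ there is a cell of weight one, to which $\mathrm{Enc}(x)$ gives the value $h_z(x)$.
For each pair $(j,z|_{\Theta_j})$ there is a cell of weight $Q^2$, the number of seeds with this restriction.
To this cell, $\mathrm{Enc}(x)$ gives the value $(x_j,y)$, where
\[
y_\theta=\sum_{i\ne j}x_i(\theta)\,z_{\theta^i}\qquad(\theta\in\Theta_j).
\]
This is well defined because $\theta^i\in\Theta_j$ for $i\neq j$.
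The formula $\Open(z,v,j,a)$ is the conjunction of two variables: the value $v$ in the cell of $z$, and the value $(a,(v_\theta-a(\theta)z_{\theta^j})_{\theta\in\Theta_j})$ in the cell of $(j,z|_{\Theta_j})$.
Conditions (S1) and (S2) are immediate.

The density of $S$ is the average, over $z$, of the average list size in the $t+1$ cells associated with $z$.
By Markov's inequality, for at least half of the seeds all these lists have size at most $2(t+1)L\le L^2$.
Such a seed is binding unless, for some $j$, the list of $(j,z|_{\Theta_j})$ contains $(a,y)$ and $(a',y')$ with $a\ne a'$ and
\[
y_\theta-y'_\theta=(a'(\theta)-a(\theta))\,z_{\theta^j}\qquad(\theta\in\Theta_j).
\]
Fix $j$, $z|_{\Theta_j}$, and the two list elements.
The polynomials $a$ and $a'$ differ at more than $m$ of the $2m$ points of $\Theta_j$, and the entries $z_{\theta^j}$ are still independent and uniform.
Thus the equations hold with probability at most $q^{-m}=1/Q$.
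Since $tL^4/Q<1/2$ when $C\ge6$, a binding seed exists.
\end{proof}

\subsection{Two Designs}

An \emph{$(m,r,k)$-design} is a family of at most $k$ \emph{tracks}.
A track $\theta$ is a sequence of pairs of sets $D_{\theta,i}\subseteq A_{\theta,i}\subseteq[m]$, where $i\in[r]$.
We require two properties.
\begin{description}
\item[(D1)] $D_{\theta,i'}\cap A_{\theta,i}=\emptyset$ whenever $i'<i$.
\item[(D2)] Let $\F$ be any field, and assign to each $A\subseteq[m]$ a subspace $W_A\subseteq\F^m$ of dimension less than $m/16$.
Then there is a track $\theta$ such that, for every $i$, the characteristic vector of $D_{\theta,i}$ lies outside $W_{A_{\theta,i}}$.
\end{description}
The first design below has a small ground set, and the second has few tracks.

\begin{lemma}\label{lem:design}
There is a constant $\alpha\geq1$ such that, for every $r\ge2$, the following can be constructed in time polynomial in their parameters:
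\begin{enumerate}
\item[(i)] a $(2r,r,(2r)^r)$-design;
\item[(ii)] an $(m,r,k)$-design with $m\le r^\alpha$ and $k\le2^{\alpha\log^2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take one track for each sequence $a_1,\dots,a_r$ of distinct elements of $[2r]$, with $D_i=\{a_i\}$ and $A_i=[2r]\setminus\{a_1,\dots,a_{i-1}\}$.
The set $A_i$ has more than $r$ elements, while $W_{A_i}$ contains fewer than $r$ unit vectors.
Hence a track as in (D2) can be chosen greedily.

(ii) Choose greedily $r$ binary words $c_1,\dots,c_r$ of length $v=O(\log r)$ at pairwise Hamming distance at least $v/4$.
Let $P=[8]^v$.
Call $(a,b)\in P^2$ \emph{far} if $a$ and $b$ agree in fewer than $v/4$ coordinates, and let $A(b)=\{a\mid(a,b)\text{ is far}\}$.
Markov's inequality gives $|A(b)|\ge|P|/2$.

Following~\cite{AMS}, for a far pair $(a,b)$ let $(a_i,b_i)$ be obtained by exchanging the entries of $a$ and $b$ wherever $c_i$ is one.
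For each $i$, this is a permutation of the far pairs, and in particular $a_i\in A(b_i)$.
For $i'\ne i$, the words $a_{i'}$ and $b_i$ agree wherever $c_{i'}$ and $c_i$ differ, so $a_{i'}\notin A(b_i)$.

Let $s=\lceil\log r\rceil+1$, and use the ground set $[s]\times P$.
Take one track for each $s$-tuple of far pairs $(a^1,b^1),\dots,(a^s,b^s)$, with
\[
D_i=\{(g,a_i^g)\mid g\in[s]\},\qquad A_i=\bigcup_{g\in[s]}\{g\}\times A(b_i^g).
\]
Then (D1) holds, $m=s|P|$, and there are at most $|P|^{2s}$ tracks.

Consider a subspace $W$ of dimension less than $m/16$.
We count its vectors that restrict to a unit vector on each of the $s$ copies of $P$.
Let $u_1+\dots+u_g$ be the dimension of the projection of $W$ to the first $g$ copies.
Once a vector of $W$ is fixed on the first $g-1$ copies, its restriction to the $g$th lies in an affine space of dimension $u_g$.
Such a space contains at most $u_g+1$ unit vectors.
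The count is therefore at most
\[
\prod_{g}(u_g+1)\le(|P|/16+1)^s\le(|P|/4)^s.
\]
Now choose the $s$ far pairs uniformly and independently.
Given $b_i^1,\dots,b_i^s$, the set $A_i$ is fixed, and $D_i$ is uniform among at least $(|P|/2)^s$ sets.
Its characteristic vector thus lies in $W_{A_i}$ with probability at most $2^{-s}<1/r$.
A union bound over $i$ gives (D2).
\end{proof}

\subsection{Composition}

\begin{lemma}\label{lem:compose}
Suppose we are given an $(m,r,k)$-design, an integer $d\ge2$ with $4m\log(krd)\le\ell$, and a scheme of quality $C'$ and length at least $3krd$.
Then, for every $t\le\min\{d^r,N\}$, there is a scheme of length $t$ whose quality $C$ depends only on $C'$.
\end{lemma}

\begin{proof}
Call the given scheme \emph{inner}.
Let $m'$ be the power of two with $m\le m'<2m$, and let $\F$ be the field of order $q=2^{\ell/m'}$.
Then $q\ge(krd)^2$ and $Q^{1/2}\le q^m\le Q$.
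We view $\Sigma$ as the vector space $\F^{m'}$.

Identify the indices $j\in[t]$ with distinct points $(j_1,\dots,j_r)$ of a grid in $\F^r$ with $d$ points in each direction.
For $x\in\Sigma^t$, let $f\colon\F^r\to\Sigma$ be the polynomial of individual degrees less than $d$ that has $f(j)=x_j$ and vanishes on the rest of the grid.
For $z\in\F^m$, an index $j$, a track $\theta$, and $i\in[r]$, put
\[
\zeta_{\theta,i}=\sum_{g\in D_{\theta,i}}z_g,\qquad
f_{\theta,i}(Y)=f(\zeta_{\theta,1},\dots,\zeta_{\theta,i-1},Y,j_{i+1},\dots,j_r).
\]
With $a=x_j$ and $y_\theta=f(\zeta_{\theta,1},\dots,\zeta_{\theta,r})$, we have
\begin{equation}\label{eq:chain}
f_{\theta,1}(j_1)=a,\qquad
f_{\theta,i+1}(j_{i+1})=f_{\theta,i}(\zeta_{\theta,i})\quad(i<r),\qquad
f_{\theta,r}(\zeta_{\theta,r})=y_\theta .
\end{equation}
Let $\mathcal A$ be the family of all sets $A_{\theta,i}$, so that $|\mathcal A|\le kr\le N/6$.
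Write $z_{-A}$ for the restriction of $z$ to $[m]\setminus A$.
By (D1), the polynomial $f_{\theta,i}$ depends on $z$ only through $z_{-A_{\theta,i}}$.

\medskip\noindent\emph{Cells.}
We take disjoint copies of the inner scheme, in which $\mathrm{Enc}(x)$ encodes the following words, padded with zeros.
\begin{itemize}
\item A \emph{root copy} for each $z$ stores $(y_\theta)_\theta$.
\item A \emph{block copy} for each $(j,A,z_{-A})$ with $A\in\mathcal A$ stores the coefficients of all $f_{\theta,i}$ with $A_{\theta,i}=A$.
\item A \emph{transcript copy} for each $(z,j)$ stores the coefficients of all $f_{\theta,i}$, together with the partial sums that arise in evaluating $f_{\theta,i}(j_i)$ and $f_{\theta,i}(\zeta_{\theta,i})$.
\end{itemize}
Each word has at most $3krd$ entries.
Each $z$ is associated with exactly $1+t|\mathcal A|+t\le N^2/2$ copies.
Multiply the weights in each copy by the number of vectors $z$ associated with it.
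The density of a set is then the average, over $z$, of its average density in the copies associated with $z$.

\medskip\noindent\emph{Formulas.}
A seed is a pair $(z,\rho)$, where $\rho$ is an inner seed.
The digest is the inner digest of $(y_\theta)_\theta$ under $\rho$.

Suppose that a seed and a digest have been specified in some copies, and consider an equation in at most three entries of the words stored there.
Its \emph{test} is the disjunction, over all its solutions in $\Sigma$, of the conjunction of the inner formulas that open those entries to those values.
If the seeds are binding and the test is satisfied, then the decoded words satisfy the equation.
Define
\[
\Open((z,\rho),v,j,a)=\bigwedge_{\rho_1}\bigvee_{v_1}\Bigl(\mathsf{Check}\wedge\bigwedge_{A\in\mathcal A}\bigwedge_{\rho_2}\bigvee_{v_2}\mathsf{Block}_A\Bigr).
\]
Here $(\rho,v)$ is used in the root copy of $z$, $(\rho_1,v_1)$ in the transcript copy of $(z,j)$, and $(\rho_2,v_2)$ in the block copy of $(j,A,z_{-A})$.
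The formula $\mathsf{Check}$ is the conjunction of the tests for the recurrences defining the partial sums and for the equations~\eqref{eq:chain}.
The formula $\mathsf{Block}_A$ is the conjunction of the tests saying that each coefficient in the block copy equals its counterpart in the transcript copy.
Conditions (S1) and (S2) hold when $C$ is large in terms of $C'$.

\medskip\noindent\emph{Binding.}
Let $S$ and $L$ be as in (S3).
Call a copy \emph{light} if $S$ has density at most $L^3$ in it.
For at least half of the vectors $z$, all associated copies are light.
Assuming $C\ge3C'$, fix a binding inner seed in each light copy.
Each light copy then has at most $L^{3C'}$ decoded words.
For a block copy, these words do not depend on the entries of $z$ in $A$.

Say that two decoded words \emph{collide} at $(\theta,i)$ if their polynomials $f_{\theta,i}$ are distinct but agree at $\zeta_{\theta,i}$.
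Let $u=\lceil m/16\rceil$.
Call $z$ \emph{bad} if two decoded words of an associated light block copy collide at $u$ pairs $(\theta,i)$ whose sets $D_{\theta,i}$ have linearly independent characteristic vectors.

Fix $j$, $A$, $z_{-A}$, the two words, and the $u$ pairs.
Since the sets $D_{\theta,i}$ lie in $A$, the $u$ values $\zeta_{\theta,i}$ are independent and uniform.
Each gives a collision with probability at most $d/q$.
Therefore
\[
\Pr[z\text{ is bad}]\le N^2L^{6C'}(krd/q)^u\le L^{2+6C'}q^{-m/32}\le L^{2+6C'}Q^{-1/64}<\tfrac12
\]
when $C$ is large.
Choose a vector $z$ that is not bad and whose associated copies are all light.
Let $\rho$ be the binding seed of its root copy.
We show that $(z,\rho)$ is binding.

A digest that has a satisfied opening also has one in the root copy, so there are at most $L^{3C'}$ such digests.
Suppose that $S$ satisfies $\Open((z,\rho),v,j,a)$ and $\Open((z,\rho),v,j,a')$ with $a\ne a'$.
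Taking the fixed binding seeds for $\rho_1$ and $\rho_2$, we obtain two decoded transcripts.
They satisfy~\eqref{eq:chain} for $a$ and $a'$ respectively, with the same values $y_\theta$.
Moreover, their parts belonging to each $A$ come from decoded words of the block copy.

Let $W_A$ be spanned by the characteristic vectors of those $D_{\theta,i}$ for which $A_{\theta,i}=A$ and the two transcripts collide at $(\theta,i)$.
Since $z$ is not bad, $\dim W_A<m/16$.
By (D2), some track $\theta$ has no collision.
On this track, the two versions of $f_{\theta,1}$ are distinct, because $a\ne a'$.
If the two versions of $f_{\theta,i}$ are distinct, then they differ at $\zeta_{\theta,i}$, and so, for $i<r$, the two versions of $f_{\theta,i+1}$ are distinct by~\eqref{eq:chain}.
Thus the two values of $f_{\theta,r}(\zeta_{\theta,r})$ differ.
This is a contradiction, since both equal $y_\theta$.
\end{proof}

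\subsection{Reduction}

We first construct a scheme of length $N$.
Let $\gamma=1/(2\alpha)$.
Start from Lemma~\ref{lem:base}, and apply Lemma~\ref{lem:compose} three times, with design~(ii), $d=2$, and
\[
r=\lfloor(\log\log\ell)^3\rfloor,\qquad r=\lfloor(\log\ell)^3\rfloor,\qquad r=\lfloor\ell^\gamma\rfloor .
\]
Each application needs inner length $2^{O(\log^2r)}$, which the preceding scheme provides, and it yields length $2^r$.
The hypothesis $4m\log(krd)\le\ell$ holds because $m\le\sqrt\ell$.
We obtain a scheme of length $2^{\lfloor\ell^\gamma\rfloor}$.

Next use design~(i) with $r=\lfloor\ell^{\gamma/2}\rfloor$ and $k=(2r)^r$.
Put $N_0=N$, $d_i=\lceil N_i^{1/r}\rceil$, and $N_{i+1}=3krd_i$.
Then $\log N_i\le O(r\log r)+(\log N)/r^i$.
Hence $N_i\le N$ for all $i$, and $N_i\le2^{\lfloor\ell^\gamma\rfloor}$ for $i=\lceil2/\gamma\rceil+1$.
Also,
\[
4m\log(krd_i)\le O(r^2\log r)+8\log N\le\ell .
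\]
So Lemma~\ref{lem:compose} leads from length $N_{i+1}$ to length $N_i$.
The total number of compositions is an absolute constant.
The resulting scheme of length $N$ therefore has a quality $C$ that does not depend on $K$.
We now fix $K=\max\{16,C\}$, so that (S3) applies with $L=N$.

Represent the two truth values by two elements of $\Sigma$, and regard a literal of the \textsc{3SAT} instance as a pair $(j,a)$.
Let
\[
\Phi_0=\bigwedge_\rho\ \bigvee_v\ \bigwedge_{\text{clauses }Z}\ \bigvee_{(j,a)\in Z}\Open(\rho,v,j,a).
\]
If $x$ is a satisfying assignment, then $\mathrm{Enc}(x)$ satisfies $\Phi_0$.
Conversely, suppose that a set of density at most $N$ satisfies $\Phi_0$.
Take a binding seed $\rho$ and a digest $v$ that works for it.
The opened literals are consistent and meet every clause, so the instance is satisfiable.

Finally, replace each variable of a cell of weight $\omega$ with a conjunction of $\omega$ new variables, the same ones at each occurrence.
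Let $\Phi$ be the result, and let $\kappa$ be the total weight of the cells.
Since $Q\le N^{2K}$, this proves Theorem~\ref{thm:formula}.

\section{Hardness of the Weighted Problem}\label{sec:weighted}

\subsection{Reduction}

Let $\Phi$ and $\kappa$ be given by Theorem~\ref{thm:formula}.
By inserting gates of fan-in one, we arrange $\Phi$ as a rooted tree of \emph{nodes}, with the root at height $H$.
A node of height zero is an occurrence of a variable.
A node of height $h\ge1$ has the form
\[
\varphi=\bigvee_{i=1}^{R}\ \bigwedge_{\psi\in\Psi_i}\psi,
\]
where the nonempty sets $\Psi_1,\dots,\Psi_R$ partition its children, all of height $h-1$.
Let $M=N^{O(1)}$ be at least $30$, $N$, $\kappa$, the number of nodes, and the number of variables.
Put
\[
\lambda=M^6,\qquad\sigma_h=\lambda^{2(H+2-h)}\quad(0\le h\le H),\qquad\beta=\lambda^2\sigma_0^2 .
\]
Thus $\sigma_{h-1}=\lambda^2\sigma_h$ and $\sigma_H=\lambda^4$.

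We construct a weighted tree $G$.
It has a center $c$ of weight $\lambda$.
The center is adjacent to a vertex $t$ of weight $M^3\beta$, to a vertex $p$ of weight $\lambda^3$, and to one vertex $x$ of weight one for each variable $x$.
For each node $\varphi$ of height $h$ and each \emph{index} $s\in[\sigma_h]$, we add the following new vertices, suppressing $\varphi$ in their names.
\begin{itemize}
\item If $\varphi$ is an occurrence of $x$, we add a vertex $o^s$ adjacent only to $x$.
\item If $h\ge1$, we add a path $c,a_1^s,e_1^s,a_2^s,e_2^s,\dots,a_R^s,e_R^s,o^s$ starting at $c$.
For each $i\in[R]$, we also add a vertex $b_i^s$ adjacent only to $a_i^s$.
\end{itemize}
The weights are
\[
w(a_i^s)=\lambda,\qquad w(e_i^s)=1,\qquad w(b_i^s)=\lambda\beta/\sigma_h^2,\qquad w(o^s)=\lambda^2\beta/\sigma_h^2 .
\]
Collecting the vertices over all $s$ gives the \emph{layers} $A_i$, $E_i$, $B_i$, and $O_\varphi$ of $\varphi$, with
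\[
w(A_i)=\lambda\sigma_h,\qquad w(E_i)=\sigma_h,\qquad w(B_i)=\lambda\beta/\sigma_h,\qquad w(O_\varphi)=\lambda^2\beta/\sigma_h .
\]
We call the vertices of $O_\varphi$ the \emph{outputs} of $\varphi$.

Define an order $\pi(\varphi)$ recursively.
At height zero, $\pi(\varphi)=O_\varphi$.
Otherwise, from bottom to top,
\[
\pi(\varphi)=A_1,\ \pi(\Psi_1),\ E_1,\ B_1,\ \dots,\ A_R,\ \pi(\Psi_R),\ E_R,\ B_R,\ O_\varphi,
\]
where $\pi(\Psi_i)$ concatenates the orders of the nodes in $\Psi_i$.
The order within a layer is arbitrary.
There are at most $4M$ layers in total.
For a node $\varphi$ of height $h$,
\begin{equation}\label{eq:layers}
\text{every layer in $\pi(\varphi)$ other than $O_\varphi$ has weight at most }\lambda\beta/\sigma_h .
\end{equation}

The tree $T_\ini$ is defined by the order
\[
c,\ \text{the variables},\ t,\ p,\ \pi(\Phi).
\]
The tree $T_\tar$ is defined by the same order with $p$ moved to the top.

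\begin{proposition}\label{prop:gap}
If a set of $\kappa$ variables satisfies $\Phi$, then some sequence from $T_\ini$ to $T_\tar$ has cost at most $4\kappa M^3\beta$.
Conversely, if some such sequence has cost at most $N\kappa M^3\beta$, then a set of at most $N\kappa$ variables satisfies $\Phi$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:gap}}

\subsubsection*{Sufficiency}

Let $S$ be a satisfying set of $\kappa$ variables.
We work with transpositions, as in (E3), and charge $w(u)w(v)$ for each one that is not free.
First move the vertices of $S$ to the top.
Every layer has weight at most $\beta$, so this costs at most $\kappa(M^3+6M)\beta$.

Call a node \emph{cleared} if each of its outputs lies below some interior vertex of the path from $c$ to that output.
Any vertex from another component of $G-c$ then passes such an output for free.
The true nodes of height zero are now cleared.

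We clear the other true nodes in order of increasing height, rearranging only $\pi(\varphi)$ when we clear $\varphi$.
Let $\varphi$ be true and of height $h\ge1$, and choose $i$ such that all nodes in $\Psi_i$ are true.
We move $A_i$ up to just above $B_i$, and then move $E_i$ to the top of $\pi(\varphi)$.
This clears $\varphi$.

When $A_i$ has to pass $b_i^s$, we first bring $a_i^s$ to the top of $A_i$ and transpose it with $b_i^s$.
The rest of $A_i$ then passes $b_i^s$ for free.
In the same way, $e_i^s$ goes first when $E_i$ has to pass $o^s$ or a vertex $b_{i'}^s$ with $i'>i$.
The costs are as follows.
\begin{itemize}
\item $A_i$ passes the outputs of the nodes in $\Psi_i$ for free.
By~\eqref{eq:layers}, each other layer in $\pi(\Psi_i)$ costs at most $\lambda\sigma_h\cdot\lambda\beta/\sigma_{h-1}=\beta$.
\item $A_i$ passes $E_i$ at cost $\lambda\sigma_h^2\le\beta$.
It passes $B_i$ at cost at most $\lambda^2\sigma_h^2+\lambda w(B_i)\le2\beta$.
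\item $E_i$ passes $B_i$ for free, because $A_i$ is now above $B_i$.
Each layer $A_{i'}$ or $E_{i'}$ of $\varphi$ costs at most $\lambda\sigma_h^2\le\beta$.
\item $E_i$ passes each layer in $\pi(\Psi_{i'})$, $i'>i$, at cost at most $\sigma_h\cdot\lambda^2\beta/\sigma_{h-1}=\beta$.
Each of the layers $O_\varphi$ and $B_{i'}$, $i'>i$, costs at most $\sigma_h^2+w(O_\varphi)\le2\beta$.
\end{itemize}
Each of the two moves pays at most $2\beta$ per layer.
Hence clearing all true nodes costs at most $16M^2\beta$.

Now move $p$ to the top.
It passes $O_\Phi$ for free.
Each other layer costs at most $\lambda^3\cdot\lambda\beta/\sigma_H=\beta$, and each vertex of $S$ also costs at most $\beta$.
The total cost so far is at most
\[
\kappa(M^3+6M)\beta+16M^2\beta+5M\beta\le2\kappa M^3\beta .
\]
Finally, keep $p$ at the top and undo, in reverse order, all transpositions that did not involve $p$.
Free transpositions remain free, so this at most doubles the cost.
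We arrive at $T_\tar$.

\subsubsection*{Necessity}

Fix a sequence of cost at most $N\kappa M^3\beta\le M^5\beta$.
Let $S$ be the set of variables that are swapped with $t$ at some time.
Then $|S|\le N\kappa$.
Suppose for a contradiction that $S$ does not satisfy $\Phi$.

Regard $\{c\}$, $\{t\}$, and $\{p\}$ as layers too.
Call two distinct layers $X,Y$ an \emph{expensive} pair if $w(X)w(Y)\ge\lambda\beta$.
The following pairs are expensive:
\begin{itemize}
\item $\{t\}$ with $\{c\}$ or with any output layer, and $\{p\}$ with $O_\Phi$;
\item any layer $B_i$ with any output layer;
\item within a node, $E_i$ with $B_i$, and $A_i$ with $O_\psi$ for $\psi\in\Psi_i$.
\end{itemize}
For each node we choose two distinct indices.
The \emph{chosen vertices} are $c$, $t$, $p$, and the vertices of each node that carry one of its chosen indices.

\begin{claim}\label{clm:choose}
The indices can be chosen so that no two chosen vertices from an expensive pair of layers are ever swapped, unless they have the same node and the same index.
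\end{claim}

\begin{proof}
Choose the pairs of indices uniformly and independently.
Let $X,Y$ be an expensive pair, and let $u\in X$ and $v\in Y$ not share both a node and an index.
They are both chosen with probability at most
\[
\frac{4}{|X||Y|}=\frac{4w(u)w(v)}{w(X)w(Y)}\le\frac{4w(u)w(v)}{\lambda\beta}.
\]
The expected number of offending swaps is therefore at most $4M^5/\lambda<1$.
\end{proof}

Fix such a choice.
Write $u\succ v$ if $u$ is an ancestor of $v$ in \emph{every} tree of the sequence.
This relation is transitive.

\begin{observation}\label{obs:keep}
Suppose that $u$ is above $v$ in the initial order, and that $u$ and $v$ are never swapped with each other.
Then $u\succ v$ in each of the following cases:
\begin{enumerate}
\item[(a)] $u$ and $v$ are adjacent in $G$;
\item[(b)] $u\succ c$ and $v\succ c$;
\item[(c)] $u\succ y$ for a neighbor $y$ of $v$, or $v\succ y$ for a neighbor $y$ of $u$.
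\end{enumerate}
\end{observation}

Indeed, in each case $u$ and $v$ are comparable in every tree by (E1), and by (E2) their relation is never reversed.
In particular, $t\succ c$.

\begin{claim}\label{clm:false}
If $\varphi$ is false under $S$, then $o\succ c$ for both chosen outputs $o$ of $\varphi$.
\end{claim}

\begin{proof}
We use induction on the height.
Let $\varphi$ be an occurrence of $x\notin S$.
Observation~\ref{obs:keep}(c) gives first $t\succ x$ and then $o\succ t$.
Hence $o\succ c$.

Now let $\varphi$ have positive height.
Each $\Psi_i$ contains a false node.
Let $d_i$ be a chosen output of that node, so that $d_i\succ c$.
Put $e_0^s=c$.
We show by induction on $i\in[R]$ that $d_i\succ e_{i-1}^s$ for both chosen indices $s$ of $\varphi$.
This holds for $i=1$.

Assume it for $i$.
Two applications of (c) give
\[
b_i^s\succ d_i\succ a_i^s
\]
for both chosen indices $s$.
Let $s'$ be the chosen index other than $s$.
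Then $b_i^{s'}\succ a_i^s$, and $b_i^{s'}$ is never swapped with $e_i^s$ by Claim~\ref{clm:choose}.
So (c) gives $b_i^{s'}\succ e_i^s$.
If $i<R$, then (b) gives $d_{i+1}\succ b_i^{s'}$, and hence $d_{i+1}\succ e_i^s$.
This completes the induction on $i$.

For $i=R$, the same argument gives $b_R^{s'}\succ e_R^s$.
As $o^s$ is adjacent to $e_R^s$, we obtain $o^s\succ b_R^{s'}\succ c$ from (c).
\end{proof}

By Claim~\ref{clm:false}, a chosen output $o$ of $\Phi$ satisfies $o\succ c$.
Then $o\succ p$ by Observation~\ref{obs:keep}(c).
This is impossible, because $p$ is the root of $T_\tar$.
Proposition~\ref{prop:gap} follows.

\section{Hardness of the Unweighted Problem (Proof of Theorem~\ref{thm:main})}

Apply Lemma~\ref{lem:blowup} to the weighted tree of Section~\ref{sec:weighted}.
Replacing the vertices of a tree with cliques gives a chordal graph.
Since $H$ is constant, all weights are polynomial in $M$.
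The graph can thus be built in polynomial time, and it has $n\le N^{C_0}$ vertices for an absolute constant $C_0$.

By Theorem~\ref{thm:formula} and Proposition~\ref{prop:gap}, the distance is at most $4\kappa M^3\beta$ if the \textsc{3SAT} instance is satisfiable, and it exceeds $N\kappa M^3\beta$ otherwise.
The ratio is $N/4\ge n^{1/(2C_0)}$ for $N\geq16$.
This proves Theorem~\ref{thm:main} with $\delta=1/(2C_0)$.

\section{Approximation Algorithm (Proof of Theorem~\ref{thm:approx})}

Let $T$ and $T'$ be elimination forests of a graph $G$ with at most $n$ vertices, where $n\ge2$.
An \emph{inversion} is a pair $(u,v)$ such that $u$ is an ancestor of $v$ in $T$ and a descendant of $v$ in $T'$.

\subsection{Useful Operation: Deletion}

For $S\subseteq V$, let $T-S$ be the elimination forest of $G-S$ obtained by restricting an order that defines $T$.
This is the projection of~\cite[Section~4.1]{Ito}, applied to each component.
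A swap projects to at most one swap, so deletion does not increase distances.
It creates no new ancestor relations, and hence no new inversions.

\begin{lemma}\label{lem:upper}
Suppose that $T$ and $T'$ have height at most $h$, and that $T-S$ and $T'-S$ have $I$ inversions.
Then a sequence of at most $2h|S|+I$ swaps from $T$ to $T'$ can be found in polynomial time.
\end{lemma}

\begin{proof}
In both orders, raise the vertices of $S$ to the top one at a time, placing each just below the previous ones.
A raised vertex is swapped only with its ancestors, so this takes at most $2h|S|$ swaps.
Then, in each component of $G-S$, raise the root of the second forest to the root of the first.
Each of these swaps corresponds to an inversion involving that vertex.
Delete the vertex and repeat.
\end{proof}

In particular, all distances are at most $\binom n2$.

\subsection{Finding a Separator}

A set $S$ \emph{separates} a pair of vertices if it meets every path between them, possibly in an endpoint.
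We use the following form of the approximate max-flow min-cut theorem for vertex capacities.
The random path in it is a maximum concurrent flow, scaled to total value one.

\begin{lemma}[Feige, Hajiaghayi, and Lee~\cite{FHL}]\label{lem:flow}
Given a connected graph with at most $n$ vertices and a nonempty set $\mathcal P$ of pairs of distinct vertices, one can find in polynomial time a set $S$ that separates a fraction $\eta>0$ of $\mathcal P$ and has the following property.
There is a random path whose endpoints form a uniform member of $\mathcal P$ and which visits each vertex with probability $O(\eta\log n/|S|)$.
\end{lemma}

The next proof builds random connected sets from flows, as is done for brambles in~\cite{FHL,GM}.

\begin{lemma}\label{lem:sep}
Suppose that $T$ and $T'$ are at distance at most $D$, and that their $I$ inversions involve at most $\nu$ vertices, where $I\ge5\nu>0$.
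In polynomial time, without knowing $D$, one can find a set $S$ whose deletion destroys $\Delta\ge1$ inversions, with
\[
|S|=O\bigl(\Delta\cdot\nu^2\sqrt D\,\log^2n\,/\,I^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $s=\lfloor I/(5\nu)\rfloor$.
For each $u$, discard the $2s$ inversions $(u,v)$ with $v$ highest in $T'$, or all of them if there are fewer.
Likewise, for each $v$, discard the $2s$ inversions $(u,v)$ with $u$ highest in $T$.
Since $4s\nu<I$, some inversion $(u,v)$ survives.

Let $A$ be the set of $2s$ highest partners of $v$, and let $B$ be the set of $2s$ highest partners of $u$.
In $T$, the set $A$ consists of ancestors of $u$, and $B$ consists of descendants of $u$.
In $T'$, the set $B$ consists of ancestors of $v$, and $A$ consists of descendants of $v$.
So every pair in $A\times B$ is an inversion.

Split $A$ into its lower and upper halves $A^-,A^+$ in $T$.
Split $B$ into its lower and upper halves $B^-,B^+$ in $T'$.
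Let $X$ be the subtree of $T$ rooted at the highest vertex of $A^-$, and let $X'$ be the subtree of $T'$ rooted at the highest vertex of $B^-$.
Apply Lemma~\ref{lem:flow} to $A^-\times B$ in $G[X]$, and to $A\times B^-$ in $G[X']$.
In either case, the separated pairs cease to be inversions when the separator is deleted.
We return the separator that has fewer vertices per separated pair.

Let $\varepsilon$ and $\varepsilon'$ be the largest probabilities with which the two random paths visit a vertex.
Our separator has $O(\log n/(s^2\max\{\varepsilon,\varepsilon'\}))$ vertices per separated pair.
It thus suffices to show that $\varepsilon\varepsilon'=\Omega(1/(D\log^2n))$.

Let $g=\lceil2\log n\rceil+2$.
Choose a uniform vertex of $B^+$ and $g$ independent uniform vertices of $A^-$.
Join the former to each of the latter by the first random path, conditioned on these endpoints.
Let $C\subseteq X$ be the union of these paths.
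Independently, use the second random path to join a uniform vertex of $B^-$ to $g$ independent uniform vertices of $A^-$ and to one uniform vertex of $A^+$.
Let $C'\subseteq X'$ be the union.
Both sets are connected, and they contain any given vertex with probabilities at most $2g\varepsilon$ and $2(g+1)\varepsilon'$, respectively.

Fix a shortest sequence from $T$ to $T'$.
At most $n^2$ sets occur as subtrees in it.
Since $n^22^{-g}\le1/4$, with probability at least $1/2$ every such subtree that contains $C$ or $C'$ contains more than half of $A^-$.
In that event, $\tp(C)$ and $\tp(C')$ are equal or comparable throughout the sequence.

In $T$, the vertex $\tp(C')$ is an ancestor of $\tp(C)$, because $C'$ meets $A^+$.
In $T'$ the opposite holds, because $C$ meets $B^+$.
Consider the first swap after which $\tp(C')$ is no longer an ancestor of $\tp(C)$.
In the event above, the subtree of $\tp(C)$ contains $C'$ after this swap.
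If the swapped pair missed $C'$, then by (E2) the vertex $\tp(C')$ would keep its subtree and remain an ancestor of all of $C$.
If it missed $C$, then $\tp(C)$ would keep its subtree, which did not contain $C'$.
So the pair meets both sets.
By independence,
\[
\tfrac12\le D\cdot4g\varepsilon\cdot4(g+1)\varepsilon',
\]
as required.
\end{proof}

\subsection{Algorithm}

\begin{lemma}\label{lem:greedy}
Suppose that $T$ and $T'$ have height at most $h$ and distance at most $D$, and that $T(v)\ne T'(v)$ for exactly $\nu$ vertices $v$.
Then a sequence of $O(\nu\sqrt h\,D^{1/4}\log n)$ swaps from $T$ to $T'$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume $T\neq T'$.
All inversions are among the $\nu$ vertices.
Repeatedly delete the set given by Lemma~\ref{lem:sep}, until fewer than $5\nu$ inversions remain.
At the start and after each step, apply Lemma~\ref{lem:upper} to the set of all vertices deleted so far.
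Return the shortest sequence found.

Let $I_0>I_1>\cdots$ be the successive numbers of inversions, and let $J=5\nu\sqrt h\,D^{1/4}\log n$.
We have
\[
\sum_{i\colon I_i>J}\frac{I_i-I_{i+1}}{I_i^2}\le\frac2J,
\]
because the last term is at most $1/J$ and each other term is at most $1/I_{i+1}-1/I_i$.
So when the number of inversions is first at most $J$, we have deleted $O(\nu^2\sqrt D\log^2n/J)=O(J/h)$ vertices.
At that time, Lemma~\ref{lem:upper} gives $O(J)$ swaps.
\end{proof}

It remains to reduce the height when the distance $D$ between $T_\ini$ and $T_\tar$ is small.
Let $F$ be a set of vertices with $T_\ini(v)=T_\tar(v)$ for all $v\in F$.
Cutting $T_\ini$ just above each vertex of $F$ partitions $V$ into pieces.
By Carr and Devadoss~\cite{CD}, the elimination trees in which all the sets $T_\ini(v)$, $v\in F$, are subtrees form a face.
This face is a product of graph associahedra, one for each piece.
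Two vertices are adjacent in the graph of a piece if they are adjacent in $G$, or if both have a neighbor in the same subtree hanging below the piece.

For all $0\le j<P\le n^2$, let $F$ consist of the vertices whose depth in $T_\ini$ is $j$ modulo $P$.
If $F$ has the property above, apply Lemma~\ref{lem:greedy} in each factor and concatenate the results.
Output the shortest sequence obtained.

Fix a shortest sequence from $T_\ini$ to $T_\tar$.
Its swaps involve at most $2D$ vertices.
Hence, for $P=2D+1$, some choice of $j$ gives a set $F$ that avoids all of them.
By (E2), this sequence stays in the corresponding face, so each factor has distance at most $D$.
Again by (E2), both trees in each factor have height at most $\min\{n,3D+1\}$, and the numbers $\nu$ of the factors sum to at most $\min\{n,2D\}$.
The output therefore has length
\[
O\bigl(\min\{n,D\}^{3/2}D^{1/4}\log n\bigr)=O\bigl(D\,n^{3/4}\log n\bigr).
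\]
This proves Theorem~\ref{thm:approx}.

\section{Conclusion}

Distances on graph associahedra are NP-hard to approximate within some fixed power of $n$, and they can be approximated within $O(n^{3/4}\log n)$.
We have not determined the optimal exponent.
The constant $\delta$ from our proof is very small, since every composition in Lemma~\ref{lem:compose} multiplies the exponent of the instance size by a large constant.
Closing the gap between $\delta$ and $3/4$ remains open.

\end{document}
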